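\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,esint,fullpage}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathbb V}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Kinetic equations with Orlicz growth]{Higher integrability and
discontinuous solutions for kinetic equations with Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study kinetic Fokker--Planck systems with measurable coefficients and
Orlicz growth in the velocity gradient. We prove that the integrability of this
gradient self-improves, whether the diffusion is degenerate, singular or
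neither. In contrast, the De Giorgi--Nash--Moser theorem fails: for every
$p\ne2$ and $n\ge2$, and for $p<2$ also when $n=1$, we construct a bounded
discontinuous weak solution of a kinetic $p$-Laplace equation with bounded,
measurable and uniformly elliptic coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Weak solutions of linear kinetic Fokker--Planck equations with measurable
coefficients are H\"older continuous, and their velocity gradient is integrable
beyond the energy exponent. Bounded solutions of the parabolic $p$-Laplace
equation have the same two properties. What happens when kinetic transport and
nonlinear diffusion are combined has been unclear. The obstacle is that a change
of level alters not only the natural time scale, but also the natural length in
the position variable, in which there is no diffusion. We show that higher
integrability survives and that continuity does not.

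Write $z=(t,x,v)\in\R\times\R^n\times\R^n$ and $Y:=\partial_t+v\cdot D_x$, and
let $D$, $\dv$ and $\Delta$ act in $v$. We consider the system
\begin{equation}\label{main}
Yu=\dv A(z,u,Du)\quad\text{in an open set }\Omega\subset\R^{1+2n},
\end{equation}
where $u$ takes values in $\R^N$ and the Carath\'eodory function $A$ satisfies
\begin{equation}\label{structure}
|A(z,u,\xi)|\le\Lambda\frac{\phi(|\xi|)}{|\xi|}
\quad\text{and}\quad A(z,u,\xi)\cdot\xi\ge\nu\phi(|\xi|).
\end{equation}
Here $0<\nu\le\Lambda$, and $\phi$ is a weak $\Phi$-function with (aInc)$_p$ and
(aDec)$_q$ for some $1<p\le q<\infty$; see Section~\ref{sec2}. By a
\emph{solution} we mean a distributional solution for which $Du$, $A(\cdot,u,Du)$
and $\phi(|u|)+|u|^2$ are locally integrable. It is a \emph{weak solution} if
also $\phi(|Du|)\in L^1_\loc(\Omega)$. The model case, with $\phi(s)=s^p$, is the
scalar equation
\begin{equation}\label{model}
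Yu=\dv A_\ba(z,Du),\qquad
A_\ba(z,\xi):=(\ba(z)\xi\cdot\xi)^{\frac{p-2}2}\ba(z)\xi,
\end{equation}
where $\ba$ is a measurable symmetric matrix field with eigenvalues between two
positive constants. We call such a field \emph{admissible}.

For parabolic problems, H\"older continuity is due to DiBenedetto and to Chen and
DiBenedetto, see \cite{DiB}. Kinnunen and Lewis proved higher integrability for
weak and very weak solutions \cite{KL00,KL02}. H\"ast\"o and Ok \cite{HO21} reached
Orlicz growth by an argument that does not distinguish $p>2$ from $p<2$; see also
\cite{HO25}.

For linear kinetic equations, boundedness was proved in \cite{PP}, H\"older
continuity in \cite{WZ,GIMV}, and higher integrability of $Du$ by Guerand, Imbert
and Mouhot \cite{GIM}. Garain and Nystr\"om \cite{GN} treated nonlinear equations
of quadratic growth and asked for a regularity theory when $p\neq2$. Kinetic
equations with $p$-growth were taken up by Dietert, Niebel and Zacher \cite{DNZ},
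and by Niebel \cite{Nie} for nonlocal diffusion. The recent preprint \cite{Ultra}
derives gradient higher integrability for a class of nonlinear ultraparabolic
equations from a localized Gehring lemma and a Poincar\'e inequality for
subsolutions; we have not been able to compare its hypotheses with ours in full.
We know of no kinetic result for Orlicz growth or for very weak solutions with
$p\ne2$, and of none that decides the continuity of bounded solutions of
\eqref{model} when $p\ne2$.

To state our results, let $K_s:=(-s,s)\times B_s\times B_s$. For
$z_0\in\R^{1+2n}$ and $r,\tau>0$, set
\[
\Theta(t,x,v):=(t_0+\tau t,\ x_0+\tau tv_0+\tau rx,\ v_0+rv),\qquad
Q:=\Theta(K_1),\quad \tfrac12Q:=\Theta(K_{1/2}).
\]

\begin{theorem}[Higher integrability]\label{thm:HI}
There are $\epsilon_0,c>0$, depending only on $n,N,p,q,L,\nu$ and $\Lambda$, with
the following property. Let $u$ be a solution of \eqref{main}--\eqref{structure}
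with $\phi(|Du|)^{1-\epsilon_0}\in L^1_\loc(\Omega)$. Then $u$ is a weak solution,
and
\begin{equation}\label{HI}
\fint_{\frac12Q}\phi(|Du|)^{1+\epsilon}\,dz\le c\fint_Q
\Big[\phi\Big(\frac{|u-u_0|}r\Big)+\frac{|u-u_0|^2}\tau\Big]^{1+\epsilon}dz
\end{equation}
for all $Q\Subset\Omega$, $u_0\in\R^N$ and $\epsilon\in(0,\epsilon_0]$. The
right-hand side is finite if $u$ is locally bounded. It is finite for every weak
solution if
\begin{equation}\label{range}
\frac{2n}{n+1}<p\le q<2+\frac2n .
\end{equation}
\end{theorem}

\begin{theorem}[Failure of continuity]\label{thm:disc}
Let $1<p<2$ and $n\ge1$, or let $p>2$ and $n\ge2$. There exist an admissible
$\ba$ and a weak solution $u$ of \eqref{model} in a neighborhood $\Omega$ of the
origin such that $0\le u\le1$ and
\[
\operatorname*{ess\,inf}_{U\cap\{t<0\}}u=0,\qquad
\operatorname*{ess\,sup}_{U\cap\{t<0\}}u=1
\]
for every neighborhood $U\subset\Omega$ of the origin. If $p<2$, then $\ba$ is a
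scalar multiple of the identity. If $p>2$, then $\ba$ and $u$ are independent of
$t$.
\end{theorem}

In view of \cite{GIMV}, this settles the continuity problem for measurable
coefficients in every dimension $n\ge2$: \emph{bounded weak solutions of
\eqref{model} are continuous for all admissible $\ba$ if and only if $p=2$.} We do
not decide the case $n=1$, $p>2$. The examples say nothing about constant
coefficients, and their ellipticity ratio depends on $p$.

Let us describe the approach. We take from \cite{HO21} the idea that, at gradient
level $\lambda$, the equation should be treated as a linear one with diffusivity
$\phi_2(\lambda):=\phi(\lambda)/\lambda^2$, with no regard to whether $\phi_2$
increases or decreases. In \cite{HO21} this number determines the cylinders of a
covering argument. Here we insert it into the Kolmogorov operator
$Y-\phi_2(\lambda)\Delta$ and use that operator to split $u$ into a low and a high
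part. This needs neither a covering nor a Poincar\'e inequality. The splitting is
in the spirit of C.~P.~Calder\'on \cite{Cal}, and plays the role that the Hodge
decomposition and the Lipschitz truncation have in \cite{IS,Lew}. The concluding
Fubini argument follows \cite{KL00,HO21}.

The same scaling gives the counterexamples. We look for supersolutions $w$ that
are in intrinsic balance at all levels $k$ at once, so that the shape of $\{w<k\}$
is governed by the time $|v|^2/\phi_2(k/|v|)$ and the length
$|v|^3/\phi_2(k/|v|)$. They are kinetic relatives of the separable solutions of the
parabolic $p$-Laplace equation (see \cite{DiB}) and of the examples of Giaquinta
and Marcellini \cite{Gia,Mar}. We then trap a solution between such a barrier and
its reflection.

Section~\ref{sec2} collects facts on Orlicz functions and on the linear equation.
Section~\ref{sec3} contains the level set inequalities, from which
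Theorem~\ref{thm:HI} is deduced in Section~\ref{sec4}. We construct the barriers in
Section~\ref{sec5} and prove Theorem~\ref{thm:disc} in Section~\ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
We write $f\lesssim g$ if $f\le cg$ with $c$ depending only on the data, and
$f\approx g$ if also $g\lesssim f$. Norms $\|\cdot\|_s$ and integrals without a
domain are taken over $\R^{1+2n}$ in Sections~\ref{sec2}--\ref{sec4}. We set
$\phi_1(s):=\phi(s)/s$ and $\phi_2(s):=\phi(s)/s^2$, with $\phi_1(0):=0$.

\subsection{Orlicz functions}
Our weak $\Phi$-function $\phi:[0,\infty)\to[0,\infty)$ is increasing and vanishes
only at $0$. The conditions (aInc)$_p$ and (aDec)$_q$, with constant $L\ge1$, mean
that
\begin{equation}\label{pq}
L^{-1}\Big(\frac ba\Big)^p\le\frac{\phi(b)}{\phi(a)}\le L\Big(\frac ba\Big)^q
\quad\text{for }0<a\le b.
\end{equation}
After passing to an equivalent function we may assume that $\phi$ is a convex
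bijection \cite[Section~2.2]{HO21}. Both $\phi$ and its conjugate $\phi^*$ are
doubling, and $\phi^*(\phi_1(s))\lesssim\phi(s)$; see \cite{HH}. In particular,
mollifications converge in $L^\phi$ and $L^{\phi^*}$. Both spaces contain
$\bigcap_{1<s<\infty}L^s$. Distinguishing the cases $b\le\delta a$ and
$b>\delta a$, we find that
\begin{equation}\label{young}
\phi_1(a)b\le\delta\phi(a)+c_\delta\phi(b)\quad\text{for }a,b\ge0,\ \delta\in(0,1).
\end{equation}

We fix the exponents
\[
\alpha:=\min\Big\{\frac1q,1-\frac1p\Big\}\in\Big(0,\frac12\Big],\qquad
\sigma:=\frac2\alpha,\qquad \theta:=(1-\alpha)\sigma'=\frac{2-2\alpha}{2-\alpha}<1.
\]
The next lemma allows us to treat degenerate and singular growth together.

\begin{lemma}\label{lem:size}
Let $h\ge0$, $\lambda>0$, $\ell:=\phi(\lambda)$ and $\mu:=\phi_2(\lambda)$. Then
\[
\sqrt\mu\,h+\frac{\phi_1(h)}{\sqrt\mu}\lesssim\sqrt\ell\cdot
\begin{cases}(\phi(h)/\ell)^\alpha&\text{if }h\le\lambda,\\
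(\phi(h)/\ell)^{1-\alpha}&\text{if }h>\lambda.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $h>0$ and $y:=\phi(h)/\ell$. The left-hand side equals
$\sqrt\ell\,(h/\lambda+y\lambda/h)$. By \eqref{pq},
$y^{1/p}\lesssim h/\lambda\lesssim y^{1/q}$ if $h\le\lambda$, and
$y^{1/q}\lesssim h/\lambda\lesssim y^{1/p}$ otherwise.
\end{proof}

\subsection{The linear equation in the intrinsic scale}
Mollification in $(t,x)$ commutes with $Y$ and $D$. This gives the following
energy identity.

\begin{lemma}\label{lem:energy}
Suppose that $W\in L^2\cap L^\phi$, $DW\in L^\phi$ and $YW=\dv P-P_0$ in
$\R^{1+2n}$, where $P\in L^{\phi^*}$ and $P_0\in L^{\phi^*}+L^2$. Then
$\int(P\cdot DW+P_0\cdot W)\,dz=0$.
\end{lemma}

\begin{proof}
Denote mollification in $(t,x)$ by a subscript $\delta$. Let
$\chi\in C_0^\infty(\R^n)$ equal $1$ near $0$. The function $YW_\delta$ is square
integrable where $v$ is bounded, so by density we may test the mollified equation
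with $\chi(v/R)W_\delta$. The transport term vanishes, since
$W_\delta(\cdot,\cdot,v)\in W^{1,2}(\R^{1+n})$ for almost every $v$. The term
containing $D\chi$ is at most $cR^{-1}\int|P_\delta||W_\delta|\,dz$. Let
$R\to\infty$ and then $\delta\to0$.
\end{proof}

For $\mu,\omega>0$ define
\[
\D V:=(\sqrt\mu\,DV,\sqrt\omega\,V),\qquad
\D^*(G_1,G_0):=-\sqrt\mu\dv G_1+\sqrt\omega\,G_0,
\]
so that $Y+\D^*\D=Y-\mu\Delta+\omega$.

\begin{lemma}\label{lem:linear}
Let $1<s<\infty$ and $G\in L^s$. There is a unique $V$ with $\D V\in L^s$ and
$YV+\D^*\D V=\D^*G$. It does not depend on $s$ if $G$ lies in several such spaces.
Moreover,
\[
\|\D V\|_s\le c\|G\|_s\quad\text{and}\quad
\|\sqrt\omega\,V\|_{\tilde s}\le c\,(\mu^n\omega^{-1-2n})^{-\gamma}\|G\|_s
\]
whenever $\tilde s<\infty$ and $\gamma:=\frac1s-\frac1{\tilde s}\in[0,\frac1{4n+2})$.
The constant is independent of $\mu$ and $\omega$.
\end{lemma}

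\begin{proof}
In the variables $(\omega t,\omega\sqrt{\omega/\mu}\,x,\sqrt{\omega/\mu}\,v)$, the
function $\sqrt\omega\,V$ solves the problem with $\mu=\omega=1$. The Jacobian of
this change of variables is $\mu^{-n}\omega^{1+2n}$. Hence we may assume that
$\mu=\omega=1$. Then existence, uniqueness and the first estimate are the constant
coefficient case of the $L^s$-theory of Dong and Yastrzhembskiy \cite{DY}.

Let $\Gamma$ be Kolmogorov's Gaussian fundamental solution. For smooth, compactly
supported data, and hence by density in general,
\[
V(z)=\int e^{-(t-t')}\big(\Gamma(z,z')G_0(z')+D_{v'}\Gamma(z,z')\cdot G_1(z')\big)\,dz'.
\]
This formula does not involve $s$. Let $1-\frac1r=\gamma$. For $t>t'$, the
$L^r$-norm of $\Gamma+|D_{v'}\Gamma|$ in $(x,v)$, or in $(x',v')$, is at most
$c(t-t')^{-2n\gamma}(1+(t-t')^{-1/2})$. Since $r(2n\gamma+\frac12)<1$, the kernel is
bounded in $L^r$ in each of $z$ and $z'$. Young's inequality gives the second
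estimate.
\end{proof}

\section{Reverse H\"older type inequalities on level sets}\label{sec3}

In this section $K_1\Subset\Omega$ and $u$ is a solution of
\eqref{main}--\eqref{structure} with $\phi(|Du|)^\theta\in L^1(K_1)$. Fix
$\frac12\le r<R\le1$, and put $\rho:=R-r$ and
\[
\Psi_\rho:=\phi\Big(\frac{|u|}\rho\Big)+\frac{|u|^2}\rho,\qquad
H:=\big(\phi(|Du|)+\Psi_\rho\big)\one_{K_R}.
\]
Choose $\eta\in C_0^\infty(K_R)$ with $0\le\eta\le1$, $\eta=1$ on $K_r$ and
$|D\eta|+|Y\eta|\lesssim1/\rho$. Let $U:=\eta u$ and $J:=A(\cdot,u,Du)$.

Given a level $\ell=\phi(\lambda)>0$, we define $\D$ with the parameters
\[
\mu:=\phi_2(\lambda),\qquad\omega:=\mu\rho^{-2}+\rho^{-1}.
\]
Then $YU=-\D^*F$ in $\R^{1+2n}$, where
\[
F:=\Big(\frac{\eta J}{\sqrt\mu},\ \frac{JD\eta-uY\eta}{\sqrt\omega}\Big).
\]
Write $E:=\D U$, $S_-:=\{H\le\ell\}$, $S_+:=\{H>\ell\}$ and $\one_\pm:=\one_{S_\pm}$.

With $h:=\phi^{-1}(H)$ we have $|Du|\le h$, $|u|/\rho\le h$, $|J|\lesssim\phi_1(h)$
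and $|u|^2/\rho\le h\phi_1(h)$ in $K_R$. Therefore
\[
M:=|E|+|F|\lesssim\Big[\sqrt\mu\Big(|Du|+\frac{|u|}\rho\Big)+\frac{|J|}{\sqrt\mu}
+\frac{|u|}{\sqrt\rho}\Big]\one_{K_R}\lesssim\sqrt\mu\,h+\frac{\phi_1(h)}{\sqrt\mu}.
\]
By Lemma~\ref{lem:size}, $M\one_-$ is bounded, and
\begin{equation}\label{M}
\|M\one_-\|_\sigma\lesssim\sqrt\ell\Big(\int_{S_-}\Big(\frac H\ell\Big)^2dz\Big)^{\frac1\sigma},
\qquad
\|M\one_+\|_{\sigma'}\lesssim\sqrt\ell\Big(\int_{S_+}\Big(\frac H\ell\Big)^\theta dz\Big)^{\frac1{\sigma'}}.
\end{equation}

We now split $U=V+W$, where $V$ is given by Lemma~\ref{lem:linear} with
$G=(E-F)\one_-$. This datum is bounded with compact support, so $\D V\in L^s$ for all
$s\in(1,\infty)$. By \eqref{M}, $\D W=E-\D V\in L^{\sigma'}$. Thus $W$ is the
solution with datum $(E-F)\one_+$, and
\begin{equation}\label{VW}
\|\D V\|_\sigma\lesssim\|M\one_-\|_\sigma,\qquad
\|\D W\|_{\sigma'}\lesssim\|M\one_+\|_{\sigma'}.
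\end{equation}

\begin{lemma}\label{lem:level}
Let $S=S_-$, or let $S=S_+$ and $u$ be a weak solution. For every $\delta\in(0,1)$,
\[
\int_{S\cap K_r}H\,dz\le\int_{S\cap K_R}(\delta H+c_\delta\Psi_\rho)\,dz
+c\,\ell\int\min\Big\{\Big(\frac H\ell\Big)^2,\Big(\frac H\ell\Big)^\theta\Big\}\,dz .
\]
The constants do not depend on $\ell$, $r$ or $R$, and $c$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
Let $e:=\D V-E\one_-$, which belongs to every $L^s$, $1<s<\infty$. The equations for
$U$ and $V$ give
\begin{align*}
YV&=-\D^*(F\one_-+e),&\D V&=E\one_-+e,\\
YW&=-\D^*(F\one_+-e),&\D W&=E\one_+-e.
\end{align*}
Lemma~\ref{lem:energy} applies to $V$ and yields
$\int(F\one_-+e)\cdot(E\one_-+e)\,dz=0$. We discard $\int|e|^2\,dz$ and use that
$e=-\D W$ in $S_-$:
\[
\int_{S_-}F\cdot E\,dz\le\int_{S_-}(E+F)\cdot\D W\,dz .
\]
If $u$ is a weak solution, then $J\in L^{\phi^*}(K_R)$, $u\in L^2(K_R)$ and
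$u,Du\in L^\phi(K_R)$. So Lemma~\ref{lem:energy} applies also to $W$. Since $e=\D V$
in $S_+$, it gives in the same way
\[
\int_{S_+}F\cdot E\,dz\le\int_{S_+}(E+F)\cdot\D V\,dz .
\]
By H\"older's inequality and \eqref{VW}, both right-hand sides are at most
$c\|M\one_-\|_\sigma\|M\one_+\|_{\sigma'}$. By \eqref{M} and Young's inequality, this
is bounded by the last term in the claim. Finally, \eqref{structure} and
\eqref{young} imply that, in $K_R$,
\[
F\cdot E=\eta^2J\cdot Du+2\eta\,u\cdot JD\eta-\eta\,Y\eta\,|u|^2
\ge\nu\big(H\one_{K_r}-\delta H-c_\delta\Psi_\rho\big).\qedhere
\]
\end{proof}

The splitting also improves the integrability of $u$. This takes the place of the
Gagliardo--Nirenberg inequality in \cite{HO21}.

\begin{lemma}\label{lem:gain}
Assume \eqref{range}. There is $\beta=\beta(n,p,q)>0$ such that
$\phi(|u|)+|u|^2\in L^{1+\beta}(K_{1/2})$ for every weak solution $u$.
\end{lemma}

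\begin{proof}
In this proof the constants may depend on $\phi$ and on $\int H\,dz$. Take
$r=\frac12$, $R=1$ and $\lambda\ge1$. Then $\omega\approx1+\mu$, and
\[
X:=\ell\mu^n\omega^{-1-2n}\approx
\min\big\{\phi(\lambda)^{n+1}\lambda^{-2n},\ \lambda^{2n+2}\phi(\lambda)^{-n}\big\}
\gtrsim\lambda^\kappa,
\]
where $\kappa:=\min\{p(n+1)-2n,\,2n+2-qn\}>0$. Let
$\gamma:=\min\{\frac1{2\sigma},\frac1{4n+3}\}$, $\frac1{s_1}:=\frac1\sigma-\gamma$ and
$\frac1{s_2}:=\frac1{\sigma'}-\gamma$. Both integrals in \eqref{M} are at most
$\ell^{-1}\int H\,dz$, so Lemma~\ref{lem:linear} gives
\[
\|\sqrt\omega\,V\|_{s_1}\lesssim\sqrt\ell\,X^{-\gamma}\ell^{-1/s_1},\qquad
\|\sqrt\omega\,W\|_{s_2}\lesssim\sqrt\ell\,X^{-\gamma}\ell^{-1/s_2}.
\]
By Chebyshev's inequality, $\sqrt\omega\,|U|\le2\sqrt\ell\,X^{-\gamma}$ outside a set
of measure $c/\ell$. Where this holds, $|U|^2\lesssim\ell\lambda^{-2\gamma\kappa}$
because $\omega\ge1$, and $|U|\lesssim\lambda^{1-\gamma\kappa}$ because $\omega\ge\mu$.
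Hence $\phi(|U|)+|U|^2\lesssim\ell\lambda^{-\gamma\kappa}\lesssim\ell^{1-\beta}$ there,
with $\beta:=\gamma\kappa/q\in(0,1)$. This is a weak $L^{1/(1-\beta)}$-bound for a
compactly supported function, and $1+\beta<1/(1-\beta)$.
\end{proof}

\section{Proof of higher integrability}\label{sec4}

We prove Theorem~\ref{thm:HI} in four steps.

\textit{Step 1.}
The function $\tau^{-1/2}(u\circ\Theta-u_0)$ solves a system of the form
\eqref{main}--\eqref{structure} with growth function $s\mapsto\phi(\sqrt\tau s/r)$ and
the same $p,q,L,\nu,\Lambda$. We may therefore assume that $Q=K_1$, $u_0=0$ and that
the integrand on the right of \eqref{HI} is $\Psi^{1+\epsilon}$, where
$\Psi:=\phi(|u|)+|u|^2$. From now on $r$, $R$ and $\rho$ are as in
Section~\ref{sec3}. We require $\epsilon_0\le(1-\theta)/2$, so that the results of
that section apply.

\textit{Step 2.}
For $k>0$ and $0<\epsilon\le\epsilon_0$, consider the measures
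\[
dm_-:=\epsilon k^\epsilon\ell^{-\epsilon-1}\one_{\{\ell>k\}}\,d\ell,\qquad
dm_+:=\epsilon\ell^{\epsilon-1}\one_{\{0<\ell<k\}}\,d\ell
\]
and the weights
\[
g_-(y):=m_-([y,\infty))=\Big(\frac k{\max\{y,k\}}\Big)^\epsilon,\qquad
g_+(y):=m_+((0,y))=\min\{y,k\}^\epsilon .
\]
The functions $\Phi_\pm(y):=yg_\pm(y)$ are increasing, and
$\Phi_\pm(Cy)\le C^2\Phi_\pm(y)$ for $C\ge1$. We claim that
\begin{equation}\label{fubini}
\int_0^\infty\ell\min\{(y/\ell)^2,(y/\ell)^\theta\}\,dm_\pm(\ell)
\le c(\theta)\,\epsilon\,\Phi_\pm(y).
\end{equation}
For $m_-$ and $y\le k$, the integral is at most $\epsilon y^2/k\le\epsilon y$. For
$m_+$ and $y\ge k$, it is at most
$\epsilon y^\theta k^{1+\epsilon-\theta}/(1-\theta)\le\epsilon yk^\epsilon/(1-\theta)$.
In the other two cases we drop the restriction on $\ell$ and use
\[
\int_0^\infty\ell^{\pm\epsilon}\min\{(y/\ell)^2,(y/\ell)^\theta\}\,d\ell
=y^{1\pm\epsilon}\Big(\frac1{1-\theta\pm\epsilon}+\frac1{1\mp\epsilon}\Big).
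\]

\textit{Step 3.}
Choose the sign $-$ with $\epsilon=\epsilon_0$, or, if $u$ is a weak solution, the
sign $+$ with any $\epsilon\in(0,\epsilon_0]$. We omit it from the notation. In both
cases
\[
Z(s):=\int_{K_s}\Phi(\phi(|Du|))\,dz
\]
is bounded on $[\frac12,1]$, since $\Phi_\pm(y)\le k^\epsilon y^{1-\epsilon}$ for the
first choice and $\Phi_\pm(y)\le k^\epsilon y$ for the second. Integrate
Lemma~\ref{lem:level} against $m$. By Fubini's theorem and \eqref{fubini},
\[
\int_{K_r}\Phi(H)\,dz\le(\delta+c\epsilon)\int_{K_R}\Phi(H)\,dz
+c_\delta\int_{K_R}\Psi_\rho\,g(H)\,dz .
\]
Let $\delta'\in(0,1)$. Considering separately $\Psi_\rho\le\delta'H$ and
$\delta'H<\Psi_\rho\le H$, we see that
$\Psi_\rho g(H)\le\delta'\Phi(H)+(\delta')^{-2}\Phi(\Psi_\rho)$. We fix $\delta$, then
$\delta'$, and $\epsilon_0$ so that $\delta+c\epsilon_0+c_\delta\delta'\le\frac18$.
Since $\Phi(H)\le4\Phi(\phi(|Du|))+4\Phi(\Psi_\rho)$ and
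$\Psi_\rho\le L\rho^{-q}\Psi$, we arrive at
\[
Z(r)\le\tfrac12Z(R)+\frac c{(R-r)^{2q}}\int_{K_1}\Phi(\Psi)\,dz
\quad\text{for all }\tfrac12\le r<R\le1.
\]
The standard iteration lemma \cite[Lemma~6.1]{Giu} gives
$Z(\frac12)\le c\int_{K_1}\Phi(\Psi)\,dz$, with $c$ independent of $k$ and $\epsilon$.

\textit{Step 4.}
As $k\to\infty$, $\Phi_-(y)$ increases to $y$. Hence $\phi(|Du|)\in L^1(K_{1/2})$.
The cylinder was arbitrary, so $u$ is a weak solution and the sign $+$ is available.
As $\Phi_+(y)$ increases to $y^{1+\epsilon}$, we obtain \eqref{HI}. Under
\eqref{range} we decrease $\epsilon_0$ so that $\epsilon_0\le\beta$, and the last
assertion follows from Lemma~\ref{lem:gain}. \qed

\section{Barriers and a comparison lemma}\label{sec5}

From here on the equation is scalar and $\phi(s)=s^p$. The position variable $x$ is
one-dimensional, the velocity has one or two components, and
$Y=\partial_t+v_1\partial_x$. Constants depend only on $p$.

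\subsection{The singular case}

\begin{lemma}\label{lem:sing}
Let $1<p<2$ and $m:=\frac1{2-p}$. On $\{(t,x,v)\in\R^3:v>0\}$ there are a locally
Lipschitz function $w$ and a measurable function $a\approx1$ such that
\[
w\approx v^{-pm}\Big(|t|+\frac{|x|}v\Big)^m,\qquad |w_v|\approx\frac wv,\qquad
Yw\ge\partial_v\big(a|w_v|^{p-2}w_v\big)
\]
in the sense of distributions.
\end{lemma}

\begin{proof}
Put $\kappa:=2(m-1)=pm-1>0$ and $y:=x/v$. We seek
\[
w=v^{-\kappa-1}G(t,y),\qquad j=v^{-\kappa}K(t,y),
\]
where $G$ is locally Lipschitz, $G\approx(|t|+|y|)^m$ and $K\approx(|t|+|y|)^{m-1}$.
Where these functions are smooth,
\begin{gather*}
Yw=v^{-\kappa-1}(G_t+G_y),\qquad j_v=-v^{-\kappa-1}(\kappa K+yK_y),\\
w_v=-v^{-\kappa-2}\big((\kappa+1)G+yG_y\big).
\end{gather*}
We shall arrange that
\begin{equation}\label{GK}
(\kappa+1)G+yG_y\approx G,\qquad G_t+G_y\ge\kappa K+yK_y
\end{equation}
almost everywhere, and that $j(t,x,\cdot)$ has only upward jumps. Then $w_v<0$ and
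$Yw+j_v\ge0$ in distributions. Moreover, $j\approx|w_v|^{p-1}$, because
$(\kappa+2)(p-1)=\kappa$ and $m(p-1)=m-1$. So $a:=j/|w_v|^{p-1}$ has the required
properties.

Fix $M\ge1$ with $\sqrt{\kappa M/3}\ge\kappa+m+1$. In the sector
$\Sigma:=\{t<0,\ 2t\le y\le0\}$, let $s:=y/t\in[0,2]$ and
\[
g(s):=(1+Ms)^{-\kappa},\qquad G:=|t|^mg(s),\qquad K:=|t|^{m-1}Mg(s)\frac{3-s}6 .
\]
The function $\varrho:=-g'/g=\kappa M/(1+Ms)$ satisfies $0\le s\varrho\le\kappa$ and
$M(\kappa-s\varrho)=\varrho$. As $yG_y=-s\varrho G$, the first condition in \eqref{GK}
holds. Furthermore,
\begin{align*}
G_t+G_y&=|t|^{m-1}g\,\big((1-s)\varrho-m\big)\ge|t|^{m-1}g\,(\varrho-\kappa-m),\\
\kappa K+yK_y&=|t|^{m-1}g\,\frac{(3-s)\varrho-Ms}6
\le|t|^{m-1}g\,\Big(\frac\varrho2-\frac{Ms}6\Big).
\end{align*}
The second condition follows, since
$\frac\varrho2+\frac{1+Ms}6\ge\sqrt{\kappa M/3}\ge\kappa+m+1$.

Outside $\Sigma$, let $\delta:=(1+2M)^{-\kappa/m}\in(0,1)$ and
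\[
h:=\begin{cases}2y+\max\{-t,3\delta t\}&\text{if }y\ge0,\\
\delta(3t-2y)&\text{if }y\le0,\ t\ge y/2,\end{cases}
\qquad G:=h^m,\qquad K:=\frac\delta6h^{m-1}.
\]
Then $h=|t|$ on the ray $\{y=0>t\}$ and $h=\delta|t|$ on the ray $\{y=2t<0\}$. So $G$
is continuous in $\R^2$, and it is locally Lipschitz since $m>1$. We have
$h\approx|t|+|y|$, $h_t+h_y\ge\delta$ and $0\le yh_y\le4h$. These give the first
condition in \eqref{GK}, and
\[
\kappa K+yK_y\le\big(\kappa+4(m-1)\big)K=(m-1)\delta h^{m-1}\le G_t+G_y .
\]

For fixed $t$ and $x\ne0$, the sign of $y$ does not depend on $v$. Hence $j(t,x,\cdot)$
can jump only at $y=2t<0$. As $v$ increases, the point $(t,y)$ enters $\Sigma$ there,
and $K$ jumps from $\frac16\delta^m|t|^{m-1}$ up to $\frac M6\delta^m|t|^{m-1}$.
\end{proof}

\subsection{The degenerate case}

\begin{lemma}\label{lem:deg}
Let $p>2$, $m:=\frac1{p-2}$ and $\beta:=(p+1)m=1+3m$. For $x>0$ and $v\in\R^2$, set
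\[
w(x,v):=x^{-m}|v|^\beta\exp(v_1/|v|),\qquad w(x,0):=0.
\]
There is an admissible $\ba=\ba(x,v)$ such that $A_\ba(\cdot,Dw)$ is of class $C^1$ and
$Yw=\dv A_\ba(\cdot,Dw)$ in $\{x>0\}$. Moreover, $|Dw|\approx x^{-m}|v|^{3m}$.
\end{lemma}

\begin{proof}
Use polar coordinates $v=r(\cos\vartheta,\sin\vartheta)$ with frame
$e_r,e_\vartheta$. Then
\[
Dw=x^{-m}r^{\beta-1}e^{\cos\vartheta}(\beta e_r-\sin\vartheta\,e_\vartheta),\qquad
Yw=-m\,x^{-m-1}r^{\beta+1}e^{\cos\vartheta}\cos\vartheta .
\]
Let $\epsilon:=m/(\beta+3)$ and
$J:=x^{-m-1}r^{\beta+2}e^{\cos\vartheta}(f_1e_r+f_2e_\vartheta)$, where
\[
f_1:=\frac{\epsilon\cos^2\vartheta-(m+\epsilon+\epsilon\cos\vartheta)\sin^2\vartheta}{\beta+3},
\qquad f_2:=-(m+\epsilon\cos\vartheta)\sin\vartheta .
\]
Both $w$ and $J$ are $C^1$, also at $v=0$. Since
$(\beta+3)f_1+f_2'-f_2\sin\vartheta=-m\cos\vartheta$, we have $\dv J=Yw$. Next,
\begin{align*}
(\beta+3)(\beta f_1-f_2\sin\vartheta)
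&=\beta\epsilon\cos^2\vartheta+(3m+3\epsilon\cos\vartheta-\beta\epsilon)\sin^2\vartheta\\
&\ge\beta\epsilon\cos^2\vartheta+2m\sin^2\vartheta .
\end{align*}
Using $pm=2m+1$, we conclude that
\[
J\cdot Dw\approx x^{-2m-1}r^{2\beta+1}\approx|Dw|^p,\qquad
|J|\lesssim x^{-m-1}r^{\beta+2}\approx|Dw|^{p-1}.
\]

For $v\ne0$, put $\xi:=Dw$ and $\hat J:=(J\cdot\xi)^{(2-p)/p}J$. Then
$|\hat J|\lesssim|\xi|$ and $\hat J\cdot\xi\gtrsim|\xi|^2$. Define
\[
\ba:=I-\frac{\xi\otimes\xi}{|\xi|^2}+\frac{\hat J\otimes\hat J}{\hat J\cdot\xi},
\]
and $\ba:=I$ at $v=0$. This matrix is symmetric and bounded. If $\zeta^\perp$ is the
component of $\zeta$ orthogonal to $\xi$, then
$|\zeta|\lesssim|\zeta^\perp|+|\hat J\cdot\zeta|/|\xi|\lesssim(\ba\zeta\cdot\zeta)^{1/2}$.
So $\ba$ is admissible. Finally, $\ba\xi=\hat J$, which gives $A_\ba(\cdot,\xi)=J$.
\end{proof}

\subsection{Solutions between barriers}
Let $\T$ be a flat torus in the variables $(t,x)$. Let $B$ be a ball in $\R$ if $p<2$,
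and in $\R^2$ if $p>2$. In both cases $W^{1,p}(B)\subset L^2(B)$. Let $\ba$ be
admissible on $\T\times B$, and let $b(x,s)$ be bounded, measurable in $x$, and
continuous and nondecreasing in $s$. We write
\[
\mathcal Lu:=Yu-\dv A_\ba(\cdot,Du)+b(\cdot,u),\qquad \V:=L^p(\T;W^{1,p}_0(B)).
\]

\begin{lemma}\label{lem:exist}
Let $\psi=\psi(v)$ be affine. There is a unique $u\in\psi+\V$ with $\mathcal Lu=0$. If
$u^\pm\in L^p(\T;W^{1,p}(B))$ satisfy $\mathcal Lu^-\le0\le\mathcal Lu^+$ in
distributions and $u^-\le\psi\le u^+$ on $\T\times\partial B$, then $u^-\le u\le u^+$.
\end{lemma}

\begin{proof}
We use the Galerkin--Minty method, see \cite[Chapter~2]{Lions}. The operator
$\mathcal Af:=-\dv A_\ba(\cdot,D\psi+Df)+b(\cdot,\psi+f)$ from $\V$ to $\V^*$ is
bounded, monotone, hemicontinuous and coercive. Choose increasing finite-dimensional
spaces $\V_i\subset C_0^\infty(\T\times B)$ whose union is $C^1$-dense in
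$C_0^\infty(\T\times B)$. Since $\int fYf=0$ on $\V_i$, Brouwer's theorem gives
$f_i\in\V_i$ with $\langle Yf_i+\mathcal Af_i,\zeta\rangle=0$ for all $\zeta\in\V_i$.
Thus $\langle\mathcal Af_i,f_i\rangle=0$, and $(f_i)$ is bounded in $\V$. Along a
subsequence, $f_i\rightharpoonup f$ and $\mathcal Af_i\rightharpoonup\chi$, with
$Yf=-\chi$.

The mollification $f_\delta$ in $(t,x)$ belongs to $C^\infty(\T;L^2(B))$. Hence
$\langle\chi_\delta,f_\delta\rangle=-\int f_\delta Yf_\delta=0$, and
$\langle\chi,f\rangle=0=\lim\langle\mathcal Af_i,f_i\rangle$. Minty's argument yields
$\chi=\mathcal Af$. As $Y\psi=0$, the function $u:=\psi+f$ is a solution.

Let $d:=u-u^+$, and mollify the inequality $\mathcal Lu-\mathcal Lu^+\le0$ in $(t,x)$.
Every term then lies in $\V^*$, so we may test with $(d_\delta)_+\in\V$. The transport
term is $\frac12\int Y(d_\delta)_+^2=0$. Letting $\delta\to0$ and using the
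monotonicity of $b$, we get
\[
\int_{\{u>u^+\}}\big(A_\ba(\cdot,Du)-A_\ba(\cdot,Du^+)\big)\cdot(Du-Du^+)\,dz\le0 .
\]
The field $A_\ba$ is strictly monotone, being the gradient of a strictly convex
function. So $Dd_+=0$, and $d_+=0$ by the boundary condition. The lower bound is
proved in the same way, and uniqueness follows.
\end{proof}

\section{Proof of the failure of continuity}\label{sec6}

We now prove Theorem~\ref{thm:disc}.

\textit{Step 1.}
Suppose that $p<2$, and take $w$ and $a$ from Lemma~\ref{lem:sing}. Let
\[
B:=(-1,1),\qquad\psi:=\frac{1-v}2,\qquad b:=0,\qquad
u^+:=\begin{cases}\min\{w,1\}&\text{if }v>0,\\1&\text{if }v\le0,\end{cases}
\]
and $\ba:=a^{2/p}$ for $v>0$. On $\{u^+<1\}$ we have $|t|\lesssim v^p$,
$|x|\lesssim v^{p+1}$ and $|Du^+|\lesssim1/v$. Thus $u^+=1$ for $(t,x)$ outside a
compact set, and we may regard $u^+$ as a function on $\T\times B$ for a large torus
$\T$. For $(t,x)\ne0$, the function $u^+(t,x,\cdot)$ is Lipschitz, and
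$\int|Du^+|^p\,dz\lesssim\int_0^1v^{p+1}\,dv<\infty$.

\textit{Step 2.}
Suppose that $p>2$, and take $w$ and $\ba$ from Lemma~\ref{lem:deg}. Let $\T$ have the
fundamental domain $[-1,1)^2$, and set
\begin{gather*}
B:=B_3,\qquad\psi:=\tfrac12,\qquad\tilde w:=w+16(x-\tfrac12)_+^2,\\
u^+:=\begin{cases}\min\{\tilde w,1\}&\text{if }0<x<1,\\1&\text{if }-1\le x\le0.\end{cases}
\end{gather*}
Then $u^+=1$ for $x\ge\frac34$ and on $\T\times\partial B$. Define
\[
b(x,s):=\begin{cases}24\min\{s_+,1\}^{1/2}&\text{if }\frac12<x<1,\\
0&\text{if }|x|\le\frac12,\\
-b(-x,1-s)&\text{if }-1<x<-\frac12.\end{cases}
\]
Note that $b(x,1)\ge0$ for all $x$. Since $D\tilde w=Dw$ and
$4(x-\frac12)_+\le\tilde w^{1/2}$,
\[
\mathcal L\tilde w=32v_1(x-\tfrac12)_++b(x,\tilde w)\ge0\quad\text{where }\tilde w<1.
\]
On $\{u^+<1\}$ we have $|v|\lesssim x^{1/(p+1)}$ and $|Du^+|\lesssim x^{-1/(p+1)}$.
Hence $\int|Du^+|^p\,dz\lesssim\int_0^1x^{(2-p)/(p+1)}\,dx<\infty$.

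\textit{Step 3.}
In both cases we extend $\ba$ to the other half of $\T\times B$ by
$\ba(t,-x,-v):=\ba(t,x,v)$. We claim that $\mathcal Lu^+\ge0$ in $\T\times B$. Write
$\tilde w:=w$ if $p<2$, and $J:=A_\ba(\cdot,Dw)$.

Let $\zeta\ge0$ be a test function supported in the half where $\tilde w$ is defined.
Let $\chi$ be a nonincreasing Lipschitz function with $0\le\chi\le1$ that vanishes on
$[1,\infty)$. Testing the inequality for $\tilde w$ with $\zeta\chi(\tilde w)$, we obtain
\[
\int\chi(\tilde w)\big(\zeta Y\tilde w+J\cdot D\zeta+b(x,\tilde w)\zeta\big)\,dz
\ge-\int\zeta\chi'(\tilde w)\,J\cdot Dw\,dz\ge0 .
\]
Let $\chi$ increase to $\one_{(-\infty,1)}$. As $b(x,1)\ge0$, this proves the claim in
that half. Near every other point $u^+\equiv1$, except on the set $\mathcal N$ given by
$\{t=x=0\}$ if $p<2$ and by $\{x=0\}$ if $p>2$.

To remove $\mathcal N$, multiply the test function by a cut-off that is independent of
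$v$, vanishes near $\mathcal N$, and equals $1$ at distance at least $\delta$ from
$\mathcal N$. We write the transport term with $u^+-1$ in place of $u^+$. The only new
term is then bounded by a constant times
\[
\delta^{-1}\big|\{u^+<1\}\cap\{\operatorname{dist}(\cdot,\mathcal N)<\delta\}\big|
\lesssim\begin{cases}\delta&\text{if }p<2,\\\delta^{2/(p+1)}&\text{if }p>2.\end{cases}
\]
This tends to zero with $\delta$, and the other terms converge by dominated
convergence. The claim follows.

\textit{Step 4.}
Set $u^-(t,x,v):=1-u^+(t,-x,-v)$. The reflection $(x,v)\mapsto(-x,-v)$ preserves $Y$
and $\ba$, and $b(x,1-s)=-b(-x,s)$. Therefore
\[
\mathcal Lu^-(t,x,v)=-(\mathcal Lu^+)(t,-x,-v)\le0 .
\]
In both cases $u^-\le\psi\le u^+$ on $\T\times\partial B$. Lemma~\ref{lem:exist}
provides $u$ with $\mathcal Lu=0$ and $0\le u^-\le u\le u^+\le1$. Since $b=0$ for
$|x|\le\frac12$, this is a weak solution of \eqref{model} near the origin. If $p>2$,
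then $u$ is independent of $t$ by uniqueness.

If $p<2$, then $u^+$ is continuous and vanishes at the points $(0,0,v)$ with $0<v<1$.
If $p>2$, the same is true at the points $(0,x,0)$ with $0<x<\frac12$. At the reflected
points $u^-$ is continuous and equals $1$. Both kinds of points accumulate at the
origin, which gives the stated essential infimum and supremum.

Finally, for larger $n$ we regard $u$ as a function of $(t,x_1,v_1)$ if $p<2$, and of
$(x_1,v_1,v_2)$ if $p>2$. We take $a^{2/p}I$ as the coefficient in the first case, with
$a$ reflected as above, and complete $\ba$ by an identity block in the second. \qed

\end{document}
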